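\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\hal}{\textup{\textbf{(}$\bm\alpha$\textbf{)}}}
\newcommand{\hbe}{\textup{\textbf{(}$\bm\beta$\textbf{)}}}
\newcommand{\hf}{\textup{\textbf{(i)}--\textbf{(iv)}}}

\begin{document}
\begin{center}
{\Large\bf The exact bifurcation curve of a logistic equation
beyond the second eigenvalue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We determine the exact number of steady states of a diffusive logistic equation, at every level of harvesting, when the linear growth rate $a$ lies between the second Dirichlet eigenvalue $\lambda_2$ and $\lambda_2+\delta$. The harvesting function $h$ may be any function in $L^p$, $p>N$, that is not orthogonal to the second eigenfunction $\psi$. The solutions form a single curve, with exactly three turning points if it is unbounded and exactly four if it is closed. For normalized $h$, the optimal order of $\delta$ on a generic domain is $|\int h\psi|$. The description fails, for some positive $h$, at each $a$ between $\lambda_2$ and $\lambda_3$. On an interval, no bound for the number of solutions survives at any $a>\lambda_2$.

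\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded domain of class $C^\infty$, and fix $p>N$. We study the set $\M$ of pairs $(c,u)\in\R\times\h$, where $\h=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, that solve
\begin{equation}\label{a}
-\Delta u=au-f(u)-ch.
\end{equation}
The competition term is always assumed to satisfy, for some $M\geq0$,
\begin{enumerate}
\item[{\bf (i)}] $f\in C^2(\R)$;
\item[{\bf (ii)}] $f=0$ on $]-\infty,M]$ and $f>0$ on $]M,+\infty[$;
\item[{\bf (iii)}] $f''\geq0$;
\item[{\bf (iv)}] $f(s)/s\to+\infty$ as $s\to+\infty$.
\end{enumerate}
Let $\lambda_1<\lambda_2\leq\lambda_3\leq\cdots$ be the Dirichlet eigenvalues of $-\Delta$, with multiplicity. Let $\phi>0$ and $\psi$ be first and second eigenfunctions with $\int\phi^2=\int\psi^2=1$. Integrals and the $L^r$ norms $\|\cdot\|_r$ are over $\Omega$ unless otherwise indicated. We assume
\begin{enumerate}
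\item[\hal] $\lambda_2<\lambda_3$.
\end{enumerate}

Oruganti, Shi and Shivaji \cite{OSS} described the positive solutions for quadratic $f$ and $a$ near $\lambda_1$. Gir\~ao \cite{G} described all of $\M$ for $a\leq\lambda_2$ and bounded $h\geq0$. He also went past $\lambda_2$, in \cite[Theorem~1.4]{G}: if $h$ is bounded, $h>0$ a.e.\ and $\int h\psi\neq0$, then there is $\delta>0$ such that, for $\lambda_2<a<\lambda_2+\delta$, the set $\M$ is a connected curve and (\ref{a}) has at least four solutions for small $|c|$. Gir\~ao and P\'erez-Llanos \cite{GP} treated the case $\int h\phi=0$, in which the curve is closed. In both works the curve has a middle piece, made of solutions with Morse index one or two, whose turning points are not counted. The number $\delta$ of \cite{G} comes from compactness arguments and is not estimated. Related exact multiplicity results, for asymptotically linear terms, are those of Ambrosetti and Prodi \cite{AP} and Korman \cite{K}, where the derivative of the nonlinearity stays below $\lambda_2$, and those of Solimini \cite{S}, where it crosses $\lambda_2$ and the forcing is large.

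Our first theorem counts the turning points and the solutions, removes all sign conditions on $h$, and estimates $\delta$. A \emph{fold} is a degenerate solution near which $\M$ is a regular $C^2$ curve $s\mapsto(c(s),u(s))$ with $c'(0)=0\neq c''(0)$.

\begin{Thm}\label{main}
Suppose \hf\ and \hal\ hold. There exists $\kappa=\kappa(\Omega,p,f)>0$ with the following property. Let $h\in L^p(\Omega)$ satisfy $\int h\psi\neq0$, and let
\begin{equation}\label{quad}
\lambda_2<a<\lambda_2+\kappa\,\frac{\left(\int h\psi\right)^2}{\|h\|_p^2}.
\end{equation}
Then $\M$ is a connected one dimensional manifold of class $C^2$. There are
$$-\infty\leq c_-<c_\sharp<0<c_\flat<c_+\leq+\infty,$$
with at least one of $c_\pm$ finite, such that the nondegenerate solutions form four disjoint graphs over the $c$ axis:
\begin{itemize}
\item $\M^\flat$, over $]c_-,c_\flat[$, with Morse index one;
\item $\M^\natural$, over $]c_\sharp,c_\flat[$, with Morse index two, passing through $(0,0)$;
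\item $\M^\sharp$, over $]c_\sharp,c_+[$, with Morse index one;
\item $\M^*$, over $]c_-,c_+[$, with Morse index zero.
\end{itemize}
The degenerate solutions are a fold $\bm p_\flat$ joining $\M^\flat$ to $\M^\natural$, a fold $\bm p_\sharp$ joining $\M^\natural$ to $\M^\sharp$, a fold $\bm p_+$ joining $\M^\sharp$ to $\M^*$ if $c_+$ is finite, and a fold $\bm p_-$ joining $\M^*$ to $\M^\flat$ if $c_-$ is finite. Hence the number of solutions of {\rm(\ref{a})} is exactly
$$
\begin{cases}
4&\text{if } c_\sharp<c<c_\flat,\\
3&\text{if } c=c_\sharp\text{ or }c=c_\flat,\\
2&\text{if } c_-<c<c_\sharp\text{ or }c_\flat<c<c_+,\\
1&\text{if } c=c_-\text{ or }c=c_+,\\
0&\text{otherwise.}
\end{cases}
$$
\end{Thm}

Proposition~\ref{stable} gives a linear criterion for the finiteness of $c_\pm$. If $h\geq0$, then $c_-=-\infty$, as in Figure~\ref{fig}. If $\int h\phi=0$, then both $c_\pm$ are finite.

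\begin{figure}[ht]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(100,57)(-50,-20)
\put(-48,0){\vector(1,0){96}}\put(0,-19){\vector(0,1){55}}
\put(46,-4){$c$}\put(2,34){$u$}
\thicklines
\qbezier(-45,-17)(12,-11)(12,-5)
\qbezier(12,-5)(12,-2)(0,0)
\qbezier(0,0)(-12,2)(-12,5)
\qbezier(-12,5)(-12,8)(12,11)
\qbezier(12,11)(36,14)(36,19)
\qbezier(36,19)(36,26)(-45,33)
\put(14,-6){$\bm p_\flat$}\put(-18,4){$\bm p_\sharp$}\put(38,18){$\bm p_+$}
\put(-36,-13){$\M^\flat$}\put(2,1){$\M^\natural$}
\put(20,7){$\M^\sharp$}\put(-36,26){$\M^*$}
\end{picture}
\caption{A sketch of $\M$ when $h\geq0$.}\label{fig}
\end{figure}

On most domains the square in (\ref{quad}) can be removed. The quotient $\Psi=\psi/\phi$ is smooth on $\Ob$. Consider the condition
\begin{enumerate}
\item[\hbe] $\nabla\Psi\neq0$ at every zero of $\Psi$ in $\Ob$.
\end{enumerate}
It says that the nodal set of $\psi$ is regular up to the boundary. Conditions \hal\ and \hbe\ hold for intervals, and for an open and dense set of smooth domains in each dimension (Proposition~\ref{generic}).

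\begin{Thm}\label{linear}
Suppose \hf, \hal\ and \hbe\ hold, and let $0<\gamma<1$. There exists $\kappa=\kappa(\Omega,p,\gamma,f)>0$ such that the conclusions of {\rm Theorem~\ref{main}} hold whenever $h\in C^{0,\gamma}(\Ob)\setminus\{0\}$ and
\begin{equation}\label{lin}
\lambda_2<a<\lambda_2+\kappa\,\frac{\left|\int h\psi\right|}{\|h\|_{C^{0,\gamma}}}.
\end{equation}
\end{Thm}

One might hope for the same picture on the whole interval $]\lambda_2,\lambda_3[$. This is false. On every domain and for every $f$, the range (\ref{lin}) cannot be enlarged by more than a constant factor.

\begin{Thm}\label{sharp}
Suppose \hf\ and \hal\ hold, and fix $b>0$ with $b|\psi|\leq\phi$. For $\lambda_2<a<\lambda_3$ let
$$h_a=(a-\lambda_1)\phi-b(a-\lambda_2)\psi.$$
These functions are positive in $\Omega$, are bounded in $C^1(\Ob)$ uniformly in $a$, and satisfy $a=\lambda_2+b^{-1}|\int h_a\psi|$. For $h=h_a$, the set $\M$ is not a connected one dimensional manifold.
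\end{Thm}

The bound on the number of solutions breaks down at the same scale.

\begin{Thm}\label{many}
Suppose \hf\ hold, $\Omega=\,]0,\pi[$ and $a=k^2$ with $k>2$, that is, $a>\lambda_2$. Let $n\in\mathbb N$. Every $C^1$ neighborhood of $h_0(x)=2+\sin 2kx$ contains a smooth positive function $h$ such that {\rm(\ref{a})} has at least $n$ solutions for all sufficiently negative $c$.
\end{Thm}

Here $\int h_0\sin2x=\sin(2k\pi)/(2k^2-2)$, which is asymptotic to $\frac{\pi}{12}(a-\lambda_2)$ as $a\searrow\lambda_2$. One part of Theorem~\ref{main} does persist up to $\lambda_3$: there are exactly four solutions for small $|c|$ (Proposition~\ref{four}). For domains that violate \hbe\ we do not determine the best power of $|\int h\psi|$. By Theorems~\ref{main} and~\ref{sharp} it lies between one and two.

The direction in which $\M$ turns at a degenerate solution, with kernel spanned by $\zeta$, is governed by $\int f''(u)\zeta^3$. The main difficulty is that $\zeta$ changes sign, while $f''(u)$ may be concentrated near the nodal set of $\zeta$. We estimate the difference between $u$ and a multiple of $\zeta$ in terms of $\int f''(u)u^3$, and this lets us absorb the negative part of the integral.

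Section~\ref{s2} contains a priori bounds and the description of the stable solutions. In Section~\ref{s3} we locate the solutions whose second eigenvalue is nonpositive, and in Section~\ref{s4} we find the direction of the turns. Theorems~\ref{main} and~\ref{linear} are proved in Section~\ref{s5}, and Theorems~\ref{sharp} and~\ref{many} in Section~\ref{s6}. The Appendix deals with the genericity of \hbe.

\section{Stable solutions and folds}\label{s2}

In this section $a>\lambda_1$ and $h\in L^p(\Omega)\setminus\{0\}$ are arbitrary. Recall that $\h$ embeds compactly in $C^1(\Ob)$. For bounded $W\geq0$, let $\mu_1[W]<\mu_2[W]\leq\cdots$ be the Dirichlet eigenvalues of $-\Delta+W-a$. Then $\mu_i[W]\geq\lambda_i-a$. For a solution we write $\mu_i(u)=\mu_i[f'(u)]$. The solution is \emph{degenerate} if some $\mu_i(u)$ vanishes, and \emph{stable} if $\mu_1(u)>0$. Its \emph{Morse index} is the number of negative $\mu_i(u)$. Put
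$$q(s)=sf'(s)-f(s)=\int_0^s\sigma f''(\sigma)\,d\sigma.$$
Both $f'$ and $q$ are nondecreasing, vanish on $]-\infty,M]$, and are positive on $]M,+\infty[$. If $\zeta$ lies in the kernel of $-\Delta+f'(u)-a$, then testing (\ref{a}) with $\zeta$ gives
\begin{equation}\label{id}
c\int h\zeta=\int q(u)\zeta.
\end{equation}

\begin{Lem}[A linear bound]\label{bound}
Let $(c,u)$ solve {\rm(\ref{a})}. If $p\leq r\leq\infty$ and $h\in L^r(\Omega)$, then
$$\|f(u)\|_r+\|\Delta u\|_r\leq3\left(a\|u\|_r+|c|\,\|h\|_r\right).$$
\end{Lem}
\begin{proof}
Let $r<\infty$. As $f^{r-1}$ is continuous, nondecreasing and zero at the origin, $-\int f(u)^{r-1}\Delta u\geq0$. Testing (\ref{a}) with $f(u)^{r-1}$ thus gives $\|f(u)\|_r\leq\|au-ch\|_r$. The equation then bounds $\Delta u$. For $r=\infty$, pass to the limit.
\end{proof}

The next blow-up argument follows \cite[Section~8]{G} and \cite[Section~4]{GP}.

\begin{Lem}[Compactness]\label{compact}
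Let $(c_n,u_n)$ solve {\rm(\ref{a})} with growth rates $a_n\to a>\lambda_1$, and put $R_n=\|u_n\|_\infty+|c_n|$. If $R_n\to\infty$, then along a subsequence $c_n/R_n\to d$, where $d\int h\phi<0$, and some $v\in\h$ satisfies $v\leq0$ and $\Delta v+av\geq dh$. If $(c_n)$ is bounded, then $(u_n)$ has a subsequence that converges in $\h$.
\end{Lem}
\begin{proof}
Suppose $R_n\to\infty$. By Lemma~\ref{bound} we may assume that $c_n/R_n\to d$, that $u_n/R_n\to v$ weakly in $\h$ and uniformly, and that $f(u_n)/R_n\weak g\geq0$ in $L^p$. Then $\|v\|_\infty+|d|=1$ and $\Delta v+av=g+dh$. By {\bf(iv)}, $f(u_n)/R_n\to\infty$ wherever $v>0$, so Fatou's lemma gives $v\leq0$. Hence
$$d\int h\phi=(a-\lambda_1)\int v\phi-\int g\phi\leq0.$$
Equality would force $v=0$, $g=0$, and then $d=0$, which is impossible. In particular $d\neq0$. So if $(c_n)$ is bounded, then $(R_n)$ is bounded. A subsequence of $(u_n)$ then converges uniformly and, by the equation, in $\h$.
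\end{proof}

We call a connected component of the set of nondegenerate solutions a \emph{branch}. By the Implicit Function Theorem, a branch is a $C^2$ graph over an open interval of the $c$ axis, and the Morse index is constant on it. By Lemma~\ref{compact}, at a finite endpoint of that interval the branch accumulates at a degenerate solution. If this solution is a fold, then the branch contains one of the two arcs that leave it. The following computation is classical; see \cite{CR} and \cite{OSS}.

\begin{Lem}[Direction of the turn]\label{turn}
Let $(c_0,u_0)\in\M$. Suppose $\mu_i(u_0)=0$ is simple, with eigenfunction $\zeta$, and $\int h\zeta\neq0$. Near $(c_0,u_0)$, the set $\M$ is a $C^2$ curve $(c(s),u(s))$ with $c'(0)=0$, $u'(0)=\zeta$ and
$$c''(0)=-\frac{\int f''(u_0)\zeta^3}{\int h\zeta},\qquad
\frac{d}{ds}\mu_i(u(s))\Big|_{s=0}=\frac{\int f''(u_0)\zeta^3}{\int\zeta^2}.$$
\end{Lem}
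\begin{proof}
The map $(c,u)\mapsto\Delta u+au-f(u)-ch$ is $C^2$ from $\R\times\h$ to $L^p$. Its derivative at $(c_0,u_0)$ is onto, with kernel spanned by $(0,\zeta)$. This gives the curve. For the formulas, differentiate (\ref{a}) twice and the eigenvalue equation once, and test with $\zeta$.
\end{proof}

\begin{Prop}[$\M^*$ and its ends]\label{stable}
The stable solutions form a single branch $\M^*$, over an interval $]c_-,c_+[$ that contains $0$. At least one of $c_\pm$ is finite, and both are if $\int h\phi=0$. There is no solution with $c>c_+$ or $c<c_-$.

If $c_\pm$ is finite, there is exactly one solution $\bm p_\pm$ with $c=c_\pm$. It is a fold joining $\M^*$ to a branch with Morse index one. No other solution has $\mu_1=0$.

Finally, $c_-=-\infty$ if and only if some $z\in\h$ satisfies $z\geq0$ and $\Delta z+az\leq h$. The same criterion, with $-h$ in place of $h$, characterizes $c_+=+\infty$.
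\end{Prop}
\begin{proof}
We use convexity as in \cite{AP}. Let $(c,u)$ and $(\tilde c,u+v)$ be solutions. Then
\begin{equation}\label{diff}
(-\Delta+f'(u)-a)v=-E-(\tilde c-c)h,
\end{equation}
where $E=f(u+v)-f(u)-f'(u)v\geq0$. If $u$ is stable and $\tilde c=c$, testing with $v^+$ gives $v\leq0$. So there is at most one stable solution for each $c$.

Suppose next that $\mu_1(u)=0$, with eigenfunction $w>0$. Since $a>\lambda_1$, we have $\max u>M$. Hence $\int f''(u)w^3>0$ and, by (\ref{id}), $c\int hw>0$. By Lemma~\ref{turn}, $(c,u)$ is a fold joining arcs with Morse indices zero and one. Testing (\ref{diff}) with $w$ gives
$$(\tilde c-c)\int hw=-\int Ew\leq0.$$
Thus $c$ is the largest level of any solution if $c>0$, and the smallest if $c<0$. If $\tilde c=c$, then $E=0$ and $v$ is a multiple of $w$. Were $v\neq0$, the function $f$ would be affine between $u(x)$ and $u(x)+v(x)$ for all $x\in\Omega$. This would give $f''(u)\equiv0$, which is false. So $v=0$.

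By \cite[Theorem~2.1]{G}, for $a>\lambda_1$ and $c=0$ there is exactly one positive solution, and it is stable. Let $\M^*$ be its branch, over $]c_-,c_+[$. At a finite end it accumulates at a solution with $\mu_1=0$. Lemma~\ref{compact} shows that $c_+=+\infty$ requires $\int h\phi<0$, and that $c_-=-\infty$ requires $\int h\phi>0$. Together with the two paragraphs above, this proves everything but the criterion.

If $c_-=-\infty$, take $z=v/d$ with $v$ and $d<0$ from Lemma~\ref{compact}. Conversely, suppose $z$ exists and $c_-$ is finite. At $\bm p_-$ we get
$$\int hw\geq\int w(\Delta z+az)=\int f'(u)wz\geq0,$$
which contradicts $c_-\int hw>0$.
\end{proof}

\section{Solutions with a nonpositive second eigenvalue}\label{s3}

In Sections~\ref{s3}--\ref{s5} we assume \hal, and we write
$$\eps=a-\lambda_2,\qquad\eta=\Bigl|\int h\psi\Bigr|.$$
After rescaling $h$ and $c$, we are in one of two cases:
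\begin{itemize}
\item[(I)] $\|h\|_p=1$ and $0<\eps<\kappa\eta^2$;
\item[(II)] \hbe\ holds, $\|h\|_{C^{0,\gamma}}=1$ and $0<\eps<\kappa\eta$.
\end{itemize}
Constants $C$ depend only on $\Omega$, $p$, $f$ and, in case (II), $\gamma$. The symbol $o(1)$ denotes a quantity that tends to zero with $\kappa$, uniformly in $a$, $h$ and the solution considered. All statements are for small $\kappa$. In both cases
$$\|h\|_p+\eta\leq C,\qquad\eps=o(1),\qquad\eps/\eta=o(1).$$
In particular we may assume $a\leq(\lambda_2+\lambda_3)/2$. Then $\mu_3[W]>0$ for every $W\geq0$, so a nonpositive $\mu_2[W]$ is simple.

For $g\in L^p$, let $Tg$ be the unique $y\in\h$ with $\int y\psi=0$ and $\Delta y+ay=g-(\int g\psi)\psi$. The operator $T$ is symmetric and, uniformly in $a$,
\begin{equation}\label{T}
\|Tg\|_{\h}\leq C\|g\|_p,\qquad\|Tg\|_1\leq C\|g\|_1,\qquad\|Tg\|_{C^2}\leq C\|g\|_{C^{0,\gamma}}.
\end{equation}
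The second bound is dual to $\|Tg\|_\infty\leq C\|g\|_\infty$.

For the rest of this section, $(c,u)\neq(0,0)$ is a solution with $\mu_2(u)\leq0$, and
$$F=f(u),\qquad V=f'(u),\qquad R=\|u\|_\infty+|c|,\qquad t=\int u\psi.$$
By convexity and Lemma~\ref{bound},
\begin{equation}\label{basic}
0\leq F\leq RV,\qquad\|F\|_p+\|u\|_{\h}\leq CR.
\end{equation}

The span of the first two eigenfunctions of $-\Delta+V-a$ contains a function $\xi\neq0$ orthogonal to $\phi$, and $\int(|\nabla\xi|^2+(V-a)\xi^2)\leq0$. As $a<\lambda_3$, we have $\int\xi\psi\neq0$. So we may normalize $\xi=\psi+\chi$, with $\chi$ orthogonal to $\phi$ and $\psi$. Then
$$-\eps+\Bigl(1-\frac a{\lambda_3}\Bigr)\int|\nabla\chi|^2+\int V\xi^2\leq0,$$
and therefore
\begin{equation}\label{xi}
\|\chi\|_{H^1}^2+\int V\xi^2\leq C\eps,\qquad\int F\xi^2\leq CR\eps.
\end{equation}

\begin{Lem}[Size of the competition term]\label{size}
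We have $\int F|\psi|\leq CR\sqrt\eps$ in case {\rm(I)}, and $\int F|\psi|\leq CR\eps$ in case {\rm(II)}.
\end{Lem}
\begin{proof}
As $p>N$, the space $H^1_0$ embeds in $L^{p'}$. By (\ref{basic}) and (\ref{xi}),
$$\int F|\psi|\leq\Bigl(\int F\Bigr)^{1/2}\Bigl(\int F\xi^2\Bigr)^{1/2}+\|F\|_p\|\chi\|_{p'}\leq CR\sqrt\eps.$$

Now assume (II), and put $e=|\nabla\psi|^2+\lambda_2\psi^2$. We claim that on $\Ob$
\begin{equation}\label{e}
|\nabla e|^2\leq Ce,\qquad|\psi|\leq Ce,\qquad1\leq C_1\Delta e+C_2e.
\end{equation}
The first inequality is clear. By \hbe\ and Hopf's lemma, $e$ vanishes only on $Z=\partial\Omega\cap\{\Psi=0\}$, so it suffices to check the other two near $Z$. The equations for $\phi$ and $\psi$ give
\begin{equation}\label{tangent}
2\nabla\phi\cdot\nabla\Psi=-\phi\,\bigl(\Delta\Psi+(\lambda_2-\lambda_1)\Psi\bigr).
\end{equation}
Hence, near $Z$,
$$|\nabla\psi|^2\geq\phi^2|\nabla\Psi|^2+\Psi^2|\nabla\phi|^2-C|\Psi|\phi^2\geq(\phi^2+\Psi^2)/C\geq|\psi|/C.$$
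Moreover $\Delta e=2|D^2\psi|^2-2\lambda_2^2\psi^2$. This is positive on $Z$, because there $D^2\psi=\nabla\phi\otimes\nabla\Psi+\nabla\Psi\otimes\nabla\phi\neq0$. The claim follows.

Let $X=\int Fe$. By (\ref{e}) it is enough to prove $X\leq CR\eps$. Lemma~\ref{bound} gives $F+|\Delta u|\leq CR$. Put $P=\int_0^uf(s)\,ds$. Then $0\leq P\leq RF$, $\nabla P=F\nabla u$, $\nabla F=V\nabla u$, and $P=F=0$ on $\partial\Omega$. Thus
$$\int F|\nabla u|^2=-\int P\Delta u\leq CR\int P.$$
Using (\ref{e}) and integrating by parts,
$$\int P\leq-C_1\int F\nabla u\cdot\nabla e+C_2RX\leq C\Bigl(RX\int P\Bigr)^{1/2}+C_2RX.$$
So $\int P\leq CRX$, and consequently
\begin{equation}\label{grad}
\int V|\nabla u|^2e=\int e\,\nabla F\cdot\nabla u=-\int Fe\,\Delta u+\int P\Delta e\leq CRX.
\end{equation}
Finally, write $e=\nabla\psi\cdot\nabla(\xi-\chi)+\lambda_2\psi(\xi-\chi)$ and integrate the term containing $\nabla\xi$ by parts:
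$$X=2\lambda_2\int F\psi\xi-\int V\xi\,\nabla u\cdot\nabla\psi-\int F(\nabla\psi\cdot\nabla\chi+\lambda_2\psi\chi).$$
By the Cauchy--Schwarz inequality, (\ref{xi}), (\ref{grad}) and $F\leq CR$, each of the three terms is at most $C(R\eps X)^{1/2}$. Hence $X\leq CR\eps$.
\end{proof}

\begin{Lem}[Profile of the solution]\label{profile}
We have $t\neq0$, $R\leq C|t|$, $|t|\leq C$, and
\begin{equation}\label{close}
|c/t|+\|u/t-\psi\|_{C^1}+\|V\|_\infty=o(1),\qquad f'\bigl(\tfrac12\max u\bigr)\leq C\eps.
\end{equation}
In case {\rm(II)}, also $\|u/t-\psi\|_{C^2}=o(1)$.
\end{Lem}
\begin{proof}
Testing (\ref{a}) with $\psi$ gives $c\int h\psi=\eps t-\int F\psi$. By Lemma~\ref{size}, $|c|\leq C\sqrt\kappa R$ in case (I), and $|c|\leq C\kappa R$ in case (II).

Take any sequence of data and solutions along which $\kappa\to0$. By (\ref{basic}), along a subsequence $u/R\to v$ weakly in $\h$ and strongly in $C^1$, and $F/R\weak g\geq0$ in $L^p$. Lemma~\ref{size} gives $\int g|\psi|=0$. As $\psi\neq0$ a.e., $g=0$. Thus $\Delta v+\lambda_2v=0$ and $\|v\|_\infty=1$, so $v=\pm\psi/\|\psi\|_\infty$. This proves $R\leq C|t|$ and $|c/t|+\|u/t-\psi\|_{C^1}=o(1)$.

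Replacing $\psi$ by $-\psi$ if needed, suppose $t>0$. Fix $0<\sigma<1$. For small $\kappa$ we have $u\geq\sigma\max u$ on the fixed open set $\{\psi>\frac{1+\sigma}2\max\psi\}$. By (\ref{xi}), the integral of $\xi^2$ over this set is bounded away from zero, and therefore
$$f'(\sigma\max u)\leq C_\sigma\eps.$$
Since $\sigma$ is arbitrary and $f'$ is positive and nondecreasing on $]M,+\infty[$, it follows that $\max u\leq M+o(1)$. Hence $\|V\|_\infty=o(1)$ and $t\leq C$.

In case (II), note that $u/t-\psi=T((F+ch)/t)$ and $\|F/t\|_{C^1}\leq C\|V\|_\infty$. The last assertion follows from (\ref{T}).
\end{proof}

\section{Degenerate solutions with Morse index one}\label{s4}

\begin{Prop}[Sign of the turn]\label{key}
Let $(c,u)$ be a solution with $\mu_2(u)=0$. The corresponding eigenfunction $\zeta$ can be normalized by $\int\zeta\psi=1$. Then $\|\zeta-\psi\|_{C^1}=o(1)$ and
$$\Bigl(\int h\zeta\Bigr)\Bigl(\int h\psi\Bigr)>0,\qquad\Bigl(\int f''(u)\zeta^3\Bigr)\Bigl(\int u\psi\Bigr)>0.$$
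\end{Prop}
\begin{proof}
As $\mu_2(0)=-\eps$, we have $V\not\equiv0$. So $\max u>M$ and Section~\ref{s3} applies. The statement does not change when $\psi$ is replaced by $-\psi$, so we assume $t>0$. Put
$$U_\sigma=\{x\in\Ob:\psi(x)<\sigma\max\psi\},\qquad0<\sigma<1.$$
These are neighborhoods of $\partial\Omega$ in $\Ob$. By (\ref{close}), $u<\frac12\max u$ on $U_{1/4}$.

\medskip\noindent\emph{Step 1: the eigenfunction.}
We have $\zeta=(\int\zeta\psi)\psi+T(V\zeta)$ and $\|V\|_\infty=o(1)$. Hence $\int\zeta\psi\neq0$ and, after normalization, $\|\zeta-\psi\|_{C^1}=o(1)$. Testing the equation for $\zeta$ with $\psi$ gives $\int V\zeta\psi=\eps$. On $U_{1/4}$ we have $V\leq C\eps$, by (\ref{close}). Outside $U_{1/4}$ we have $\zeta\psi\geq1/C$. Therefore
\begin{equation}\label{V}
\int V\leq C\eps.
\end{equation}
It follows that $|\int h(\zeta-\psi)|=|\int V\zeta\,Th|\leq C\eps\leq\eta/2$. This proves the first inequality, and also $|\int h\zeta|\geq\eta/2$.

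\medskip\noindent\emph{Step 2: the difference between $u/t$ and $\zeta$.}
Define
$$r=\frac ut-\zeta,\qquad\rho=\frac1{t\eta}\int q(u).$$
As $q(u)\leq RV$, (\ref{V}) gives $\rho\leq C\eps/\eta=o(1)$. By (\ref{id}) and Step~1, $|c|/t\leq C\rho$. The function $r$ is orthogonal to $\psi$ and satisfies
\begin{equation}\label{r}
\Delta r+ar=Vr+\frac{ch-q(u)}t.
\end{equation}
By (\ref{T}), $\|r\|_1\leq C\|V\|_\infty\|r\|_1+C\rho$, so $\|r\|_1\leq C\rho$.

Every value of $u$ on $U_{1/2}$ is smaller than every value of $u$ on $\Omega\setminus U_{3/4}$. Since $q$ is nondecreasing, $q(u)\leq C\int q(u)\leq Ct\rho$ on $U_{1/2}$. So the last term of (\ref{r}) has norm at most $C\rho$ in $L^p(U_{1/2})$. The local interior and boundary estimates \cite[Theorems~9.11, 9.13, 9.20 and 9.26]{GT} give
$$\|r\|_{C^1(\overline{U_{1/4}})}\leq C\bigl(\|r\|_1+\|(\Delta+a-V)r\|_{L^p(U_{1/2})}\bigr)\leq C\rho.$$
As $r$ vanishes on $\partial\Omega$, Hopf's lemma yields a constant $C_0$ with
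\begin{equation}\label{rphi}
|r|\leq C_0\rho\,\phi\quad\text{on }U_{1/4}.
\end{equation}

\medskip\noindent\emph{Step 3: an interpolation inequality.}
Let $J=\int f''(u)(u/t)^3$, which is positive because $\max u>M$. Put $K(s)=\int_0^s\sigma^3f''(\sigma)\,d\sigma$. H\"older's inequality gives $q\leq(f')^{2/3}K^{1/3}$. The Poincar\'e inequality in $W^{1,1}_0(\Omega)$ gives
$$\int K(u)\leq C\int u^3f''(u)|\nabla u|\leq Ct^4J.$$
By H\"older's inequality again, and (\ref{V}),
\begin{equation}\label{rho}
\rho^3\leq\frac1{t^3\eta^3}\Bigl(\int V\Bigr)^2\int K(u)\leq C\,\frac{\eps^2t}{\eta^3}\,J.
\end{equation}
Let $B=\{x\in U_{1/4}:0<u/t<2C_0\rho\phi\}$. On $B$ we have $|\zeta|\leq3C_0\rho\phi$. At the other points where $u>0$ we have $\zeta\geq u/(2t)$. This follows from (\ref{rphi}) inside $U_{1/4}$, and from the closeness of $\zeta$ and $u/t$ to $\psi$ outside it. As $f''(u)=0$ where $u\leq0$, we obtain
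\begin{equation}\label{absorb}
\int f''(u)\zeta^3\geq\frac J8-C\rho^3\int_Bf''(u)\phi^3\geq J\Bigl(\frac18-C\Theta\Bigr),
\end{equation}
where
$$\Theta=\frac{\eps^2t}{\eta^3}\int_Bf''(u)\phi^3.$$
It remains to prove $\Theta=o(1)$. In case (I), the boundedness of $t$ and $u$ gives $\Theta\leq C\eps^2/\eta^3\leq C\kappa^2$.

\medskip\noindent\emph{Step 4: the estimate of $\Theta$ in case {\rm(II)}.}
Put $y=u/t-\psi$. Then $y=0$ on $\partial\Omega$ and $\|y\|_{C^2}=o(1)$. On $B$,
$$|\Psi|\leq2C_0\rho+|y|/\phi=o(1),$$
so $|\nabla\Psi|\geq1/C$ on $B$, by \hbe. By (\ref{tangent}), $|\nabla\phi\cdot\nabla\Psi|\leq C\phi$. In particular $\nabla\Psi$ is tangent to $\partial\Omega$. Hence $\nabla y\cdot\nabla\Psi$ vanishes on $\partial\Omega$, and $|\nabla y\cdot\nabla\Psi|\leq o(1)\phi$ in $\Omega$. Thus, on $B$,
$$\frac1t\nabla u\cdot\nabla\Psi=\phi|\nabla\Psi|^2+\Psi\,\nabla\phi\cdot\nabla\Psi+\nabla y\cdot\nabla\Psi\geq\frac\phi C.$$
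This gives $t\phi\leq C|\nabla u|$ on $B$. With $m=\frac12\max u$, (\ref{basic}) and (\ref{close}) now yield
\begin{align*}
t\int_Bf''(u)\phi^3&\leq\frac Ct\int_{\{u<m\}}f''(u)|\nabla u|^2=-\frac Ct\int f'(\min\{u,m\})\,\Delta u\\
&\leq Cf'(m)\leq C\eps.
\end{align*}
So $\Theta\leq C\eps^3/\eta^3\leq C\kappa^3$. In both cases (\ref{absorb}) gives $\int f''(u)\zeta^3>0$.
\end{proof}

\section{The bifurcation curve to the right of $\lambda_2$}\label{s5}

\begin{proof}[Proof of {\rm Theorems~\ref{main}} and {\rm\ref{linear}}]
Choose the sign of $\psi$ so that $\int h\psi<0$, and write $t(u)=\int u\psi$. A degenerate solution has $\mu_1=0$ or $\mu_2=0$. Those of the first kind are described in Proposition~\ref{stable}. By Lemma~\ref{turn} and Proposition~\ref{key}, each solution of the second kind is a fold joining arcs with Morse indices one and two. Moreover, in the parametrization with $u'(0)=\zeta$,
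\begin{equation}\label{signs}
c''(0)\ \text{ and }\ \frac d{ds}\mu_2(u(s))\Big|_{s=0}\ \text{ have the sign of }t(u).
\end{equation}
In particular, $\M$ is a $C^2$ manifold of dimension one.

\medskip\noindent\emph{There is only one branch with Morse index two.}
By Lemma~\ref{profile}, such a branch lies over a bounded interval. So it ends, on both sides, at folds with $\mu_2=0$. At the left end $c''(0)>0$, and at the right end $c''(0)<0$. By (\ref{signs}), $t$ changes sign along the branch. By Lemma~\ref{profile}, it can only do so at $(0,0)$. Thus every such branch is the branch $\M^\natural$ through the origin, which does have Morse index two.

Let $\bm p_\sharp$ and $\bm p_\flat$ be its ends, at levels $c_\sharp<0<c_\flat$. They are the only solutions with $\mu_2=0$, since each such solution is an end of a branch with Morse index two. Proposition~\ref{stable} gives $c_-<c_\sharp$ and $c_\flat<c_+$. Let $\M^\sharp$ be the branch with Morse index one whose left end is $\bm p_\sharp$. Let $\M^\flat$ be the one whose right end is $\bm p_\flat$.

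\medskip\noindent\emph{The branches $\M^\sharp$ and $\M^\flat$ are distinct.}
Suppose they coincide. Then $\M^\sharp$ and $\M^\natural$ are the graphs of functions $u^\sharp$ and $u^\natural$ on $]c_\sharp,c_\flat[$, with the same ends. Put
$$v_c=\frac{u^\sharp(c)-u^\natural(c)}{\|u^\sharp(c)-u^\natural(c)\|_2},\qquad W_c=\int_0^1f'\bigl(\sigma u^\sharp(c)+(1-\sigma)u^\natural(c)\bigr)\,d\sigma.$$
Then $(-\Delta+W_c-a)v_c=0$. By (\ref{signs}), the arc with Morse index one corresponds to $s>0$ at $\bm p_\sharp$, and to $s<0$ at $\bm p_\flat$. Hence $v_c$ and $W_c$ extend continuously to $[c_\sharp,c_\flat]$, with
$$v_{c_\sharp}=\zeta_\sharp/\|\zeta_\sharp\|_2,\qquad v_{c_\flat}=-\zeta_\flat/\|\zeta_\flat\|_2,$$
where $\zeta_\sharp$ and $\zeta_\flat$ are the eigenfunctions of Proposition~\ref{key}. The closed sets $\{c:\mu_1[W_c]=0\}$ and $\{c:\mu_2[W_c]=0\}$ are disjoint and cover $[c_\sharp,c_\flat]$. The second contains the endpoints, so $\mu_2[W_c]=0$ throughout.

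Let $w_c>0$ be the first eigenfunction for $W_c$, with $\|w_c\|_2=1$, and consider the continuous function
$$D(c)=\int w_c\phi\int v_c\psi-\int w_c\psi\int v_c\phi.$$
At both endpoints $\|W_c\|_\infty=o(1)$, so $\|w_c-\phi\|_2=o(1)$ there. Thus $D(c_\sharp)=1+o(1)$ and $D(c_\flat)=-1+o(1)$, and $D$ vanishes at some $c$. For this $c$, a nonzero combination $y$ of $w_c$ and $v_c$ is orthogonal to $\phi$ and $\psi$. This gives the contradiction
$$0\geq\int\bigl(|\nabla y|^2+(W_c-a)y^2\bigr)\geq(\lambda_3-a)\int y^2>0.$$

\medskip\noindent\emph{Conclusion.}
A finite right end of a branch must be $\bm p_\flat$ or $\bm p_+$. So $\M^\sharp$ ends at $\bm p_+$ if $c_+$ is finite, and extends to $c=+\infty$ otherwise. Likewise, $\M^\flat$ ends at $\bm p_-$ if $c_-$ is finite, and extends to $c=-\infty$ otherwise. The branches $\M^\flat$, $\M^\natural$, $\M^\sharp$ and $\M^*$ now account for both arcs at every fold. Since one of $c_\pm$ is finite, every branch has a finite end and so contains one of these arcs. Hence there are no other branches, and $\M$ is as stated.
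\end{proof}

\section{Growth rates up to $\lambda_3$, and counterexamples}\label{s6}

We begin with the part of Theorem~\ref{main} that holds on the whole interval. The comparison between $f(u)/u$ and $f'(u)$ used here goes back to Ambrosetti and Mancini \cite{AM}.

\begin{Prop}[Exactly four solutions for small $|c|$]\label{four}
Let $\lambda_2<a<\lambda_3$ and $h\in L^p(\Omega)$. If $|c|$ is small, then {\rm(\ref{a})} has exactly four solutions.
\end{Prop}
\begin{proof}
We show that every solution $u$ with $c=0$ is nondegenerate. This is clear for $u=0$. Otherwise $\max u>M$, as $a$ is not an eigenvalue, and (\ref{id}) gives $\mu_1(u)\neq0$. Let $W=f(u)/u$ where $u>0$, and $W=0$ elsewhere. Then $0\leq W\leq f'(u)$, and $W<f'(u)$ on $\{u>M\}$. Since $(-\Delta+W-a)u=0$ and $\mu_3[W]>0$, we have $\mu_2[W]\geq0$. By unique continuation, eigenvalues are strictly monotone in the potential, so $\mu_2(u)>0$.

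By Lemma~\ref{compact} and the Implicit Function Theorem, the number of solutions is constant near each point $(a,0)$ of the $(a,c)$ plane with $\lambda_2<a<\lambda_3$. For $c=0$ it does not depend on $h$, and it is four for $a$ near $\lambda_2$ by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{sharp}}]
We have $h_a\geq(\lambda_2-\lambda_1)\phi$, and the other properties of $h_a$ are clear. The function $z=\phi-b\psi$ is nonnegative and $\Delta z+az=h_a$. So the ray
$$\mathcal R=\{(c,cz):c\leq0\}$$
consists of nondegenerate solutions with Morse index two. By Proposition~\ref{stable}, $c_-=-\infty$ and $c_+<+\infty$.

Consider the Leray--Schauder degree of $u\mapsto u-(-\Delta)^{-1}(au-f(u)-ch_a)$ on large balls of $\h$. By Lemma~\ref{compact} it does not depend on $c$. It is zero, since there are no solutions for $c>c_+$. For $c\leq0$, the stable solution and $cz$ are nondegenerate with even Morse index, so each has local degree one. Hence there is a third solution for every $c\leq0$.

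If $\M$ were a connected one dimensional manifold, it would be homeomorphic to $\R$, being noncompact. The sets $\mathcal R$ and $\M^*\cap\{c\leq0\}$ are closed, connected, noncompact and disjoint, so they would correspond to two opposite half lines. The rest of $\M$ would be relatively compact. But it contains solutions at all negative levels.
\end{proof}

\begin{Rmk}
Neither \hal\ nor $\int h\psi\neq0$ can be dropped if $\M$ is to be a connected curve for $a$ slightly above $\lambda_2$.
\end{Rmk}
\begin{proof}
For the second condition, take $b=0$ in the last proof. For the first, let $\Omega$ be a ball, $N\geq2$, and let $a$ be slightly above $\lambda_2$. By \cite[Theorem~4.6]{G} there are at least three solutions with $c=0$, so one of them, $u$, changes sign. It is an eigenfunction of $-\Delta+f(u)/u$ with eigenvalue $a$. As $a$ is below the second radial eigenvalue of $-\Delta$, the function $u$ is not radial. Rotating it in a suitable plane, we obtain a circle in $\M$ that misses $(0,0)$. A connected curve cannot properly contain a circle.
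\end{proof}

For Theorem~\ref{many} we let $c\to-\infty$, which turns (\ref{a}) into an obstacle problem.

\begin{proof}[Proof of {\rm Theorem~\ref{many}}]
For $g\in L^2(\Omega)$, let $S(g)$ minimize $\int(\frac12|y'|^2-gy)$ among nonnegative $y\in H^1_0(\Omega)$. For $L>0$, let $S_L(g)$ minimize
$$\int\Bigl(\tfrac12|y'|^2-gy+L^{-2}\mathcal F(-Ly)\Bigr),\qquad\mathcal F(s)=\int_0^sf,$$
over all of $H^1_0(\Omega)$. By convexity, $S$ and $S_L$ are Lipschitz from $L^2$ to $H^1_0$, hence compact from $L^2$ to $L^2$. The pair $(c,u)=(-L,-Lw)$ solves (\ref{a}) if and only if $w=S_L(aw-h)$.

\medskip\noindent\emph{Step 1: $S_L\to S$ in $L^2$ as $L\to\infty$, uniformly on bounded sets.}
Let $L_m\to\infty$ and $g_m\weak g$, and put $y_m=S_{L_m}(g_m)$. Comparison with $y=0$ bounds $\|y_m'\|_2$ and $L_m^{-2}\int\mathcal F(-L_my_m)$. Since $\mathcal F(s)/s^2\to\infty$ as $s\to+\infty$, every weak limit of $(y_m)$ in $H^1_0$ is nonnegative. The term with $\mathcal F$ is nonnegative and vanishes for $y\geq0$, so by lower semicontinuity that limit is $S(g)$. In the same way $S(g_m)\to S(g)$. This proves the claim.

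By the stability of the Leray--Schauder degree, it now suffices to find $h$ such that $w\mapsto S(aw-h)$ has $n$ isolated fixed points with nonzero index.

\medskip\noindent\emph{Step 2: construction of $h$.}
Let $\ell=2\pi/k<\pi$, and fix $0<x_1<\cdots<x_n<\pi-\ell$. For small $\tau\geq0$ put $I_j=\,]x_j,x_j+\ell-\tau[$, and define a real linear map
$$\Lambda_\tau:C^\infty([0,\pi])\to\mathbb C^n,\qquad\Lambda_\tau g=\Bigl(\int_{I_j}g(x)e^{ikx}\,dx\Bigr)_{j=1}^n.$$
Then $\Lambda_0h_0=0$. The $2n$ functions $\bm1_{I_j}\cos kx$ and $\bm1_{I_j}\sin kx$ are linearly independent, as one sees by looking just to the right of $x_1,x_2,\ldots$ in turn. So $\Lambda_0$ is bijective on some subspace $Y$ of dimension $2n$, and so is $\Lambda_\tau$ for small $\tau$. The function
$$h=h_0-(\Lambda_\tau|_Y)^{-1}\Lambda_\tau h_0$$
satisfies $\Lambda_\tau h=0$, and tends to $h_0$ in $C^1$ as $\tau\to0$. Fix $0<\tau<\ell/2$ so small that $h$ lies in the given neighborhood and $\min h>0$. Define
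$$w_j(x)=\frac1k\int_{x_j}^xh(s)\sin k(x-s)\,ds=\frac1k\int_x^{x_j+\ell-\tau}h(s)\sin k(s-x)\,ds$$
on $I_j$, and $w_j=0$ elsewhere. The two formulas agree because $\Lambda_\tau h=0$. They show that $w_j\in C^1([0,\pi])$. They also show that $w_j>0$ in $I_j$, since each point of $I_j$ is within $\pi/k$ of an endpoint. With $g_0=aw_j-h$ we have
\begin{equation}\label{wj}
-w_j''=g_0+h\,\bm1_{\Omega\setminus I_j}.
\end{equation}
Hence $w_j=S(g_0)$, and $w_1,\ldots,w_n$ are distinct fixed points.

\medskip\noindent\emph{Step 3: the index of $w_j$.}
Let $G_jg$ solve $-v''=g$ in $I_j$ with $v=0$ outside $I_j$. We show that $S:L^2\to L^2$ has Fr\'echet derivative $G_j$ at $g_0$. This is a simple instance of Mignot's differentiability theory \cite{Mi}.

Let $s_m\searrow0$, $\|g_m\|_2=1$ and $g_m\weak g$. Put $v_m=(S(g_0+s_mg_m)-w_j)/s_m$. Test the variational inequality for $S(g_0+s_mg_m)$ with $w_j$ and use (\ref{wj}). This gives
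$$s_m\int|v_m'|^2+\int_{\Omega\setminus I_j}hv_m\leq s_m\int g_mv_m.$$
Now $v_m\geq0$ outside $I_j$. So a subsequence of $(v_m)$ converges, weakly in $H^1_0$ and uniformly, to a function $v$ that vanishes outside $I_j$. On each compact subset of $I_j$ we have $S(g_0+s_mg_m)>0$ for large $m$, and so $-v_m''=g_m$ there. Hence $v=G_jg$. As $G_j$ is compact, $v_m-G_jg_m\to0$ in $L^2$, which proves differentiability.

Since $\ell/2<|I_j|<\ell$, the number $a$ lies strictly between the first two Dirichlet eigenvalues of $I_j$. Therefore $\mathrm{Id}-aG_j$ is invertible, and $w_j$ is an isolated fixed point with index $-1$.
\end{proof}

\section{Appendix}

The transversality method used below is due to Uhlenbeck \cite{U}.

\begin{Prop}[Genericity of \hbe]\label{generic}
Conditions \hal\ and \hbe\ persist under $C^\infty$ small deformations of the domain. Every smooth bounded domain has arbitrarily $C^\infty$ small deformations that satisfy both.
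\end{Prop}
\begin{proof}
On $]0,\pi[$ we have $\Psi=\pm2\cos x$, so let $N\geq2$. Simple eigenvalues and their eigenfunctions depend smoothly on the domain, which gives the first assertion. The Dirichlet eigenvalues of a generic domain are simple \cite{U}, so for the second we may assume \hal.

Fix $x\in\Ob$ with $\Psi(x)=0$. The functional $l(y)=(y/\phi)(x)$ is continuous on $\h$, and $l(\psi)=0$. Let $T$ be as in Section~\ref{s3}, with $a=\lambda_2$, and let $G\in L^{p'}$ represent $l\circ T$. Then $\int G\psi=0$ and
$$l(y)=\int G\,(\Delta y+\lambda_2y)\quad\text{for all }y\in\h.$$
So $G\neq0$. By elliptic regularity, $G$ is smooth in $\Ob\setminus\{x\}$, solves $\Delta G+\lambda_2G=0$ there, and vanishes on $\partial\Omega\setminus\{x\}$. By unique continuation, neither $\partial_\nu G$ nor $\partial_\nu\psi$ vanishes on an open piece of $\partial\Omega$.

Let $X$ be a smooth compactly supported vector field that vanishes near $x$. Deform $\Omega$ by $\mathrm{Id}+sX$, pull the eigenfunctions back to $\Omega$, and denote derivatives at $s=0$ by a dot. Then $\dot\psi\in\h$ and $(\Delta+\lambda_2)(\dot\psi-X\cdot\nabla\psi)=-\dot\lambda_2\psi$. Green's formula gives
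$$\dot\Psi(x)=l(\dot\psi)=-\int_{\partial\Omega}(X\cdot\nu)\,\partial_\nu\psi\,\partial_\nu G,$$
and $X$ can be chosen so that this is not zero.

The zero set of $\Psi$ is compact. Hence there are finitely many fields $X_1,\ldots,X_m$ such that the pulled back quotient $\Psi_s(x)$, for the deformation $\mathrm{Id}+\sum s_iX_i$, has nonzero gradient in $s$ at each of its zeros with $|s|$ small. By Sard's theorem, for almost every small $s$, zero is a regular value of $\Psi_s|_\Omega$ and of $\Psi_s|_{\partial\Omega}$. This implies \hbe.
\end{proof}

\end{document}
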